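\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\fh{\mathfrak h}
\def\cW{\mathcal W}
\def\cC{\mathcal C}
\def\cG{\mathcal G}
\def\bc{\mathbf c}
\def\bd{\mathbf d}
\def\bH{\mathbf H}
\def\bI{\mathbf I}
\def\bM{\mathbf M}
\def\ep{\epsilon}
\def\pa{\partial}
\def\ii{\sqrt{-1}\,}
\newcommand{\no}[1]{{:}#1{:}}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[Integrals of motion for fermionic screenings]{Local integrals of motion for fermionic screenings:\\ the sausage, $O(N)$ and Fateev models.}
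\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the screening operators of the sausage model, of the dual $O(N)$ and $OSp(N|2m)$ sigma models, and of Fateev's two-parameter model commute with an infinite family of commuting local integrals of motion, one in each odd spin. For generic couplings this family spans the centralizer of the integral of spin $3$.
\end{abstract}

\section{Introduction}

In \cite{FF}, Feigin and Frenkel proved that quantum affine Toda theory has infinitely many commuting \emph{local integrals of motion}. These are integrals of differential polynomials in free bosons that commute with the screening operators $\oint e^\alpha$, where $\alpha$ runs over the simple roots of an affine Kac--Moody algebra, multiplied by a coupling constant. The proof deforms the classical theory, which is reached by letting every $(\alpha,\alpha)$ tend to zero.

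That limit is not available for a \emph{fermionic} screening, which has $(\alpha,\alpha)=1$. The dual descriptions of integrable sigma models are built from such screenings. The sausage model of \cite{FOZ} has four of them in two bosons, and its expected integrals form the \emph{paperclip series} of \cite{LVZ}. Fateev's two-parameter model \cite{Fa} has four of them in three bosons, and leads to the \emph{pillow series} of \cite{LZ}. Systems for the deformed $O(N)$ models were proposed in \cite{FL,LS}, and for the $OSp(N|2m)$ models in \cite{AFHL}. In \cite{LV} these were placed in a family of open chains, indexed by words in three colours.

In each case a commuting integral is conjectured to exist in every odd spin, on the evidence of the first few spins. The strongest result we know is that of Vitchev \cite{Vi}. For the paperclip series he proves commutativity through spin $7$, checks the screening conditions through spin $9$ at sample couplings, and records the existence of the infinite series as open. Commuting families are known for the $q$-deformed algebras \cite{FJMV,JK}, but they consist of multiple integrals, and we know no way to deduce the conformal statement from them.

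In this article we prove these conjectures. For the open chains we construct a commuting integral of each odd spin and compute its leading term (see Theorem \ref{thm:chain}). This covers the sausage, $O(N)$ and $OSp(N|2m)$ systems, the last for $N\ne 2m+2$. For Fateev's model we prove existence and commutativity in Theorem \ref{thm:fateev}. At generic couplings, in all the named models, the integrals span the centralizer of the one of spin $3$. In particular this settles, for the paperclip series, the multiplicity one and even-spin vacancy statements verified through spin $10$ in \cite{Vi}. The commuting families persist at all couplings, including those of the $N=2$ sine-Gordon model.

Our statements concern the chiral algebra. We do not construct the massive theories or prove their duality with sigma models. Nor do we prove that every functional commuting with the screenings is a combination of our integrals.

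Both proofs produce the integrals on a Zariski dense set of parameters. For the chains we treat the rank as a continuous parameter of $\cW_{1+\infty}$, as is customary in the physics literature (cf. \cite{Pr,PW}), and interpolate the Feigin--Frenkel integrals. Fateev's model has one more parameter, and there we use a resonance: on certain lines of couplings a Coulomb gas integral of dual screening currents has a pole, and its residue is local. For the quantum KdV system such poles are visible in the asymptotic expansions of \cite{BLZ}. The main work is to define the residue and to show that it is nonzero.

The paper is arranged as follows. Section \ref{sec:bosons} fixes notation for free bosons and states the theorem of Feigin and Frenkel. Section \ref{sec:W} recalls $\cW_{1+\infty}$ and its coloured free field realizations. In section \ref{sec:cent} we show that a functional commuting with a suitable quartic Hamiltonian is determined by its leading term. Section \ref{sec:chain} treats the open chains and section \ref{sec:fateev} treats Fateev's model. The longer computations are collected in the Appendix.

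We work over $\CC$, and \emph{irrational} means not in $\QQ$. A prime on a field denotes the derivative $\pa$, and $\equiv$ denotes equality modulo total derivatives.

\section{Free bosons and screenings}\label{sec:bosons}

For vertex algebras we follow \cite{Kac}. Let $\fh$ be a finite-dimensional vector space with a nondegenerate symmetric form. The Heisenberg vertex algebra $\pi$ is generated by $\fh$, with $[u_\lambda v]=(u,v)\lambda$. Wick ordering identifies $\pi$ with the algebra of differential polynomials on a basis of $\fh$, where $u^{(l)}$ has weight $l+1$. Juxtaposition denotes the product of polynomials, and $\no{PQ}$ the normally ordered product. For $\gamma\in\fh$ we have the Fock module $\pi_\gamma=\pi e^\gamma$, with $\pa e^\gamma=\gamma e^\gamma$. We write $\int X$ for the class of $X$ modulo total derivatives.

\begin{defn}
Let $X\in\pi_\alpha$ and $Y\in\pi_\gamma$, with $(\alpha,\gamma)\in\ZZ$. We say that $X$ and $Y$ \emph{commute} if $X_{(0)}Y\equiv0$. This relation is symmetric and depends only on $\int X$ and $\int Y$. A \emph{local functional} of \emph{spin} $s$ is a class $\int P$, with $P\in\pi$ of weight $s+1$. Local functionals form a Lie algebra under $[\int P,\int Q]=\int P_{(0)}Q$.
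\end{defn}

The \emph{depth} of a monomial is the number of derivatives in it. In $P_{(n)}Q$, a term with $r$ Wick contractions has depth $2r-n-1$ more than the sum of the depths of $P$ and $Q$. The depth zero part of a local functional is a polynomial on $\fh^*$, which we call its \emph{symbol}.

The screening operator $S_\alpha=(e^\alpha)_{(0)}:\pi\to\pi_\alpha$ is
\begin{equation}\label{eq:screen}
S_\alpha P=\Res_z\ \exp\Bigl(\sum_{l\ge1}\frac{\alpha^{(l-1)}z^l}{l!}\Bigr)\,P\Bigl(u^{(l)}-\frac{(\alpha,u)\,l!}{z^{l+1}}\Bigr)e^\alpha .
\end{equation}
It is linear over differential polynomials in $\alpha^\perp$, and its kernel is a vertex subalgebra. Choose a basis of $\fh$ containing $\alpha$. Since $\alpha Xe^\alpha\equiv-X'e^\alpha$, each class in $\pi_\alpha/\pa\pi_\alpha$ has a unique representative free of the undifferentiated variable $\alpha$. Thus commuting with a given element of $\pi_\alpha$ is a finite system of linear equations in each spin, which depends algebraically on the parameters.

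\begin{ex}\label{ex:vir}
By \eqref{eq:screen}, $S_\alpha$ kills $\alpha^2+((\alpha,\alpha)-2)\alpha'$. For any $v\in\fh$ and $q\in\CC$, Wick's theorem gives
\begin{equation}\label{eq:TT}
\no{(v^2+qv')(v^2+qv')}\equiv v^4+\bigl(q^2-2(v,v)\bigr)v'^2 .
\end{equation}
\end{ex}

\begin{lem}\label{lem:ferm}
Let $(\alpha,\alpha)=1$. Write a functional of spin $3$ as
\[
\int\bigl(c_0\alpha^4+c_1\alpha'^2+\eta_1\alpha^3+\eta_2\alpha^2+\eta_3\alpha+\eta_4\bigr),
\]
where $\eta_l$ is a differential polynomial of weight $l$ in $\alpha^\perp$. It commutes with $e^\alpha$ if and only if
\[
c_0+c_1=0,\qquad \eta_3=\eta_2'-\tfrac12\eta_1'' .
\]
\end{lem}
\begin{proof}
The operator $S_\alpha$ kills $T=\alpha^2-\alpha'$ and $W=\alpha^3-\frac32\alpha\alpha'+\frac14\alpha''$. The functionals with densities $\no{TT}$, $\eta_1W$, $\eta_2T$ and $\eta_4$ satisfy both equations. Subtracting such functionals, we are left with $c_1\alpha'^2+\eta_3\alpha$. Its image is $\equiv(2c_1\alpha''-\eta_3)e^\alpha$, which is a total derivative only if it is zero.
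\end{proof}

\begin{thm}[{\cite[\S4.6 and Thm.~4.7.3]{FF}}]\label{thm:FF}
Let $\alpha_i\in\fh$ be the simple roots of a finite or affine root system, scaled so that their squared lengths are transcendental.
\begin{enumerate}
\item In type $A_{N-1}$, with $\dim\fh=N$, the joint kernel of the $S_{\alpha_i}$ is freely generated by fields of weights $1,\dots,N$. Every functional commuting with all the $e^{\alpha_i}$ has a density in this kernel.
\item Suppose that the system is affine, twisted or not, and spans $\fh$. Suppose also that its exponents are odd and its Coxeter number is even. Then the functionals of positive spin commuting with all the $e^{\alpha_i}$ commute with each other. Their dimension in spin $s$ is the multiplicity of $s$ among the exponents modulo the Coxeter number.
\end{enumerate}
\end{thm}

In (1) we have added the boson orthogonal to the roots, which enters the resolution of \cite{FF} as a tensor factor.

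\section{The vertex algebra $\cW_{1+\infty}$}\label{sec:W}

Fix nonzero numbers with $\ep_1+\ep_2+\ep_3=0$ and $\ep_3=1$, and put $\kappa=-\ep_1\ep_2\ep_3$. We call $1,2,3$ \emph{colours}. For a word $\bc=c_1\cdots c_n$ in the colours, put $e_j=\ep_{c_j}$ and $\psi_\bc=\sum e_j$. Let $\pi(\bc)$ be the Heisenberg vertex algebra on $u_1,\dots,u_n$ with
\[
(u_i,u_j)=\delta_{ij}\,\kappa/e_j .
\]
The \emph{bulk vectors} of $\bc$ are (cf. \cite{BFM,LS0})
\[
\alpha=(u_j-u_{j+1})/\ep_d,\qquad d\notin\{c_j,c_{j+1}\}.
\]
They satisfy $(\alpha,\alpha)-2=(e_j+e_{j+1})/\ep_d$. In particular $\alpha$ is fermionic if $c_j\ne c_{j+1}$.

\begin{thm}[{\cite{Pr}, \cite[\S4]{GRZ}}]
There is a vertex algebra $\cW$ over $\CC[\psi]$, freely generated by fields $U_k$ of weight $k\ge1$, with the following properties. Write $L=\pa^\psi+\sum U_k\pa^{\psi-k}$, and let $\cW(\nu)$ be the specialization at $\psi=\nu$. Then $L\mapsto(\pa+u_1)\cdots(\pa+u_N)$ defines a homomorphism $\cW(N)\to\pi(3^N)$. Moreover $L\mapsto L\otimes L$, the product of pseudodifferential operators, defines a coassociative homomorphism $\cW(\nu+\nu')\to\cW(\nu)\otimes\cW(\nu')$, polynomial in $\nu$ and $\nu'$.
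\end{thm}

We filter $\cW$ by the number of derivatives in its ordered monomials. The associated graded algebra consists of the differential polynomials in the $U_k$, so depth and symbols make sense in $\cW$. Define symbols $P_k$ by
\[
1+\sum U_kx^k=\exp\Bigl(-\sum P_k(-x)^k/k\Bigr).
\]
The following realizations are due to Proch\'azka and Rap\v c\'ak \cite{PR}. The Appendix has a short proof of the properties we use.

\begin{lem}\label{lem:miura}
For every word $\bc$ of length $n$, the assignment
\[
L\mapsto(\pa+u_1)^{e_1}\cdots(\pa+u_n)^{e_n}
\]
defines a homomorphism $\rho_\bc:\cW(\psi_\bc)\to\pi(\bc)$. Its image is killed by $S_\alpha$ for every bulk vector $\alpha$. It sends the symbol $P_k$ to $\sum e_ju_j^k$. In weights at most $n$ it is injective, and it remains so modulo total derivatives.
\end{lem}

The injectivity statement also holds, with the same proof, for tensor products of these maps with each other or with the identity of a Heisenberg algebra. Hence an identity in $\cW$ that is polynomial in $\psi$ can be checked in $\pi(3^N)$ for large $N$. We call this \emph{interpolation}. We also record that $\rho_\bc(U_1)=\sum e_ju_j$ and
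\begin{equation}\label{eq:U2}
\rho_\bc(U_1^2-2U_2)=\sum_je_j\Bigl(u_j^2-\bigl(e_j-1+2\textstyle\sum_{i<j}e_i\bigr)u_j'\Bigr).
\end{equation}

\section{Centralizers of quartic Hamiltonians}\label{sec:cent}

Let $K$ be the Gram matrix of a basis $u_1,\dots,u_n$ of $\fh$. For a polynomial $F$ in the $u_j$, let $A_F$ be the product of $K$ with the Hessian matrix of $F$.

\begin{defn}
We call $F$ \emph{nondegenerate} if, at some point, $A_F$ has distinct eigenvalues and each eigenvalue has nonzero derivative along its eigenvector.
\end{defn}

The next lemma is of a kind familiar for systems of hydrodynamic type (cf. \cite{DLZ}). Both lemmas of this section are proved in the Appendix.

\begin{lem}\label{lem:rigid}
Let $H$ be a local functional whose symbol $F$ is nondegenerate. If $I\ne0$ has positive spin and commutes with $H$, then its symbol $G$ is nonzero, and $[A_G,A_F]=0$.
\end{lem}

A bracket of two functionals has zero symbol. By the Jacobi identity, the centralizer of such an $H$ is therefore commutative in positive spin. The Jacobi identity is used in a similar way in \cite{FF,Vi}.

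\begin{lem}\label{lem:quartic}
Let $n\ge2$, let $K$ be proportional to $\operatorname{diag}(1/e_j)$, and let
\begin{equation}\label{eq:F}
F=\Bigl(\sum e_ju_j^2\Bigr)^2-\frac h3\sum e_ju_j^4,\qquad h\ne0,\quad h\ne2\sum e_j .
\end{equation}
For odd $s\ge1$ put
\begin{equation}\label{eq:G}
G_s=\text{the coefficient of }t^{(s+1)/2}\text{ in }\prod_j(1-tu_j^2)^{se_j/h}.
\end{equation}
\begin{enumerate}
\item If some $e_j/h$ is irrational, then $F$ is nondegenerate and all $G_s$ are nonzero.
\item Suppose that $e_j/h$ is irrational for two values of $j$. If $G$ is homogeneous of degree $s+1\ge2$ and $[A_G,A_F]=0$, then $G=0$ for even $s$, and $G\in\CC G_s$ for odd $s$.
\end{enumerate}
\end{lem}

\section{Sigma model case: open chains}\label{sec:chain}

An \emph{open chain} is a word $\bc$ of length $n\ge2$, together with two boundary colours $a$ and $b$ (cf. \cite{FJMV,LV}). Its \emph{screening vectors} are the bulk vectors and the following boundary vectors. At the right end we take
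\begin{align*}
&u_n/\ep_b\ \text{ and }\ 2u_n/\ep_d &&\text{if }\{c_n,b,d\}=\{1,2,3\},\\
&(u_{n-1}+u_n)/\ep_d,\quad d\notin\{c_{n-1},c_n\}, &&\text{if }c_n=b .
\end{align*}
At the left end we take their mirror images under $u_j\mapsto-u_{n+1-j}$, with $a$ in place of $b$. If $c_n=b$ we call $u_n\mapsto-u_n$ a \emph{boundary reflection}, and likewise $u_1\mapsto-u_1$ if $c_1=a$. Put
\[
p_j=e_j-\ep_a+2\sum_{i<j}e_i,\qquad q_j=e_j-\ep_b+2\sum_{i>j}e_i,\qquad h=p_j+q_j=2\psi_\bc-\ep_a-\ep_b .
\]

\begin{ex}\label{ex:ON}
The system of \cite{FL,LS} for the $O(N)$ model is the alternating word $1212\cdots$ of length $N-1$, with $a=c_1$ and $b=c_n$. Inserting $m$ letters $3$ gives the $OSp(N|2m)$ systems of \cite{AFHL}. Here $h=2m+2-N$. For $N=3$ and $m=0$, the boundary reflections generate from the bulk vector the four vectors $\pm u_1\pm u_2$ of the sausage model.
\end{ex}

Set $t_j^-=u_j^2-p_ju_j'$, $\,t_j^+=u_j^2+q_ju_j'$ and $m_j=e_ju_j^4-(\kappa+2e_j^3)u_j'^2$. Define
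\begin{equation}\label{eq:H}
H=\int\Bigl(2\sum_{i<j}e_ie_jt_i^-t_j^++\sum_j\bigl(e_j^2t_j^-t_j^+-2\kappa e_ju_j'^2-\tfrac h3m_j\bigr)\Bigr).
\end{equation}
Its symbol is \eqref{eq:F}. For words in one colour this is the spin $3$ integral written in \cite{LV}. The next lemma is checked in the Appendix.

\begin{lem}\label{lem:H}
Let $\ep_1$ be transcendental. The functional $H$ commutes with $e^\alpha$ for every screening vector $\alpha$. There is an element $\bH\in\cW/\pa\cW$, depending only on $a$ and $b$, such that $\rho_\bc(\bH)=H$ for every $\bc$.
\end{lem}

\begin{thm}\label{thm:chain}
Let $\ep_1$ be transcendental, and consider an open chain with $h\ne0$. For every odd $s\ge1$ there is a local functional $I_s$ of spin $s$, with symbol \eqref{eq:G}, such that the following hold.
\begin{enumerate}
\item The $I_s$ commute with each other and with $e^\alpha$ for every screening vector $\alpha$. They are fixed by the boundary reflections, and $I_3$ is a multiple of $H$.
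\item If at least two colours occur in $\bc$, every $I_s$ is nonzero.
\item If $e_j/h$ is irrational for two values of $j$, the $I_s$ span the centralizer of $H$ in positive spin.
\end{enumerate}
\end{thm}

\begin{rem}
All three parts apply to Example \ref{ex:ON} when $N\ge3$ and $N\ne2m+2$. The excluded value is the one at which the sigma model is conformal.
\end{rem}

\begin{rem}
For the sausage model put $\ep_2=\nu/2$. In orthonormal variables, the ratio of the two extreme coefficients of $G_7$ is
\[
\frac{(\nu+2)^3(7\nu+2)(7\nu+4)(7\nu+6)}{\nu^3(7\nu+8)(7\nu+10)(7\nu+12)} .
\]
These are the zeros and poles found by computer in \cite{Vi}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
Let $\cC_s(\nu)$ be the centralizer of $\bH$ in the spin $s$ part of $\cW(\nu)/\pa\cW(\nu)$. It is the kernel of a matrix whose entries are polynomial in $\nu$.

\emph{An upper bound.} Let $\bc$ be any word with $h\ne0$. Appending copies of $123$ changes neither $\psi_\bc$ nor $h$, and after enough copies $\rho$ is injective in spin $s$. At most one of the three numbers $\ep_i/h$ is rational, and $h-2\psi_\bc=-\ep_a-\ep_b\ne0$. So Lemmas \ref{lem:rigid} and \ref{lem:quartic} apply to the long word. They show that $\cC_s(\psi_\bc)=0$ for even $s>0$, and that $\dim\cC_s(\psi_\bc)\le1$ for odd $s$. They also show that the symbol of a nonzero element is sent to a nonzero multiple of $G_s$. Setting the extra variables to zero, we see that under $\rho_\bc$ it is sent to the same multiple of the polynomial $G_s$ of $\bc$.

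\emph{Words in one colour.} Fix an odd $s$, a colour $c$ and a colour $d\ne c$. Let $\bc=c^N$, with $N$ even and large. The screening vectors with denominator $\ep_d$ are the simple roots of one of the systems
\[
B_N^{(1)},\quad C_N^{(1)},\quad D_N^{(1)},\quad A_{2N-1}^{(2)},\quad A_{2N}^{(2)},\quad D_{N+1}^{(2)} .
\]
Each has odd exponents and even Coxeter number, and $s$ is an exponent of multiplicity one. By Theorem \ref{thm:FF}(2) there is a functional $X_s\ne0$ of spin $s$ commuting with these screenings, unique up to a scalar. It commutes with $H$, since $H$ also commutes with these screenings.

By Lemma \ref{lem:miura} and a dimension count, the image of $\rho_\bc$ is the joint kernel of the bulk screenings in weights at most $N$. Theorem \ref{thm:FF}(1) then shows that $X_s$ lies in the image of $\rho_\bc$. By injectivity its preimage commutes with $\bH$. Hence $\cC_s(N\ep_c)$ is a line, whose image is $\CC X_s$ for either choice of $d$. So $X_s$ commutes with all the screenings of the chain. A boundary reflection preserves $\CC X_s$. It fixes $X_s$, because the symbol of $X_s$ is a nonzero multiple of $G_s$, which is even in each variable and is nonzero for large $N$.

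\emph{Interpolation.} The matrix defining $\cC_s$ has a kernel at infinitely many values of $\psi$. Its kernel over $\CC[\psi]$ is therefore nonzero, and contains a vector $\bI_s$ whose entries have no common zero. For every word with $h\ne0$, this vector spans $\cC_s(\psi_\bc)$. We let $I_s$ be its image under $\rho_\bc$, normalized to have symbol $G_s$. By Lemma \ref{lem:miura}, $I_s$ commutes with the bulk screenings. The $I_s$ commute with each other, since $[\bI_s,\bI_{s'}]$ lies in $\cC_{s+s'}(\psi_\bc)=0$. Also $\bH$ lies in $\cC_3$, so $I_3$ is a multiple of $H$.

\emph{The boundary.} Let $c=c_n$. The map $\rho_\bc$ factors through
\[
\cW(\psi)\longrightarrow\cW(\psi-\ep_c)\otimes\pi(c).
\]
Suppose that $c\ne b$, and let $\alpha$ be a right boundary vector. Applying $S_\alpha$ to the image of $\bI_s$ gives an element of
\[
\bigl(\cW(\psi-\ep_c)\otimes\pi(c)_\alpha\bigr)/\pa\ \cong\ \cW(\psi-\ep_c)\otimes\CC[\alpha',\alpha'',\dots]
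\]
that is polynomial in $\psi$. For $\psi=N\ep_c$, with $N$ even and large, this element is killed by $\rho_{c^{N-1}}\otimes1$, by the one-colour case. That map is injective in the weights concerned. So the element vanishes for infinitely many $\psi$, and hence for all $\psi$.

If $c=b$, the same argument applied to the reflection minus the identity shows that $I_s$ is fixed by $u_n\mapsto-u_n$. This reflection takes the last bulk vectors to the boundary vectors, so $I_s$ commutes with the latter. The left end is treated in the same way, which proves (1).

If two colours occur, some $e_j/h$ is irrational. Parts (2) and (3) now follow from Lemmas \ref{lem:rigid} and \ref{lem:quartic}.
\end{proof}

\begin{cor}
Consider an open chain in which two colours occur and $h$ is not identically zero in $\ep_1$. For every value of $\ep_1$ with $\kappa\ne0$, there are nonzero commuting local functionals of all odd spins that commute with all the screenings and are fixed by the boundary reflections.
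\end{cor}
\begin{proof}
For transcendental $\ep_1$, Lemma \ref{lem:rigid} shows that $I_s$ is the only functional with symbol $G_s$ that commutes with $H$. Its coefficients therefore lie in $\QQ(\ep_1)$, and part (1) of the Theorem consists of identities in that field. Given a value $\ep$, multiply $I_s$ by the power of $\ep_1-\ep$ that makes it regular and nonzero at $\ep$. Then specialize.
\end{proof}

\section{Fateev case: affine $D(2,1;\alpha)$}\label{sec:fateev}

Let $k_1,k_2,k_3$ be nonzero numbers with $k_1+k_2+k_3=1$. Let $\fh$ have a basis $v_1,v_2,v_3$ with $(v_i,v_j)=\delta_{ij}k_i$. Let $\cG$ be the group of order four that changes an even number of signs of the $v_i$. The screening vectors of Fateev's model are the four elements of the $\cG$-orbit of $v_1+v_2+v_3$. All of them are fermionic.

\begin{thm}\label{thm:fateev}
Let $k_1,k_2$ be algebraically independent over $\QQ$. Up to a scalar there is exactly one nonzero $\cG$-invariant functional $H$ of spin $3$ that commutes with the four screenings. Its centralizer in positive spin has a basis $I_1,I_3,I_5,\dots$, with $I_s$ of spin $s$. The $I_s$ are $\cG$-invariant, and they commute with each other and with the four screenings.

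For arbitrary nonzero $k_i$ with sum $1$, there are nonzero commuting $\cG$-invariant functionals of all odd spins that commute with the four screenings.
\end{thm}

\begin{rem}
For $k_3=1$ and $k_1+k_2=0$, the fields $e^{\pm v_3}$ form a free complex fermion and the vectors $v_1\pm v_2$ are null. The four screenings are then those of the $N=2$ sine-Gordon model.
\end{rem}

The proof has three ingredients. The first is the set of dual screening currents of \cite{FS}. Let $\beta=\pm v_i/k_i$. Two screening vectors have product $-1$ with $\beta$, and their sum is a multiple of $\beta$. The other two have product $1$ with $\beta$. Put $V_\beta=\alpha e^\beta$, where $\alpha$ is one of the first two. The class $\int V_\beta$ is well defined up to sign.

\begin{lem}\label{lem:dual}
The current $V_\beta$ commutes with the four screenings, and with $V_{\beta'}$ whenever $\beta'\perp\beta$.
\end{lem}
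\begin{proof}
If $(\alpha,\beta)=1$, the operator product of $e^\alpha$ with $V_\beta$ is regular. If $(\alpha,\beta)=-1$, we may take $V_\beta=\alpha e^\beta$. The zero mode of $e^\alpha$ then gives
\[
\Res_z\,z^{-1}(\alpha-z^{-1})(1+z\alpha+\cdots)\,e^{\alpha+\beta}=0 .
\]
If $\beta'\perp\beta$, one screening vector $\alpha$ has product $-1$ with both. The operator product of $\alpha e^\beta$ at $x$ with $\alpha e^{\beta'}$ at $y$ has the prefactor
\[
\Bigl(\alpha(x)-\frac1{x-y}\Bigr)\Bigl(\alpha(y)+\frac1{x-y}\Bigr)+\frac1{(x-y)^2},
\]
which is regular.
\end{proof}

The second ingredient is a calculation in spin $3$. The functional itself is known from \cite{Fa,LZ}; we need only its symbol and its uniqueness. Put $l_i=1-3k_i$.

\begin{lem}\label{lem:spin3}
Suppose that the $k_i$ are distinct. A nonzero $\cG$-invariant functional of spin $3$ that commutes with the four screenings has as its symbol a nonzero multiple of
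\[
F^0=\frac{l_2l_3}{k_1}v_1^4+\frac{l_1l_3}{k_2}v_2^4+\frac{l_1l_2}{k_3}v_3^4-6\bigl(l_1v_2^2v_3^2+l_2v_1^2v_3^2+l_3v_1^2v_2^2\bigr).
\]
\end{lem}

The third ingredient says that a certain twisted differential form is not exact. Take variables $z_1,\dots,z_{2m}$, with charges $\chi_i=1$ for $i\le m$ and $\chi_i=-1$ for $i>m$. Put
\[
C=\prod_{i<j}(z_i-z_j)^{\chi_i\chi_j}.
\]

\begin{prop}\label{prop:period}
Let $s\ge1$ be odd, and let $m\ge1$ be prime to $s$. There is a linear form $\Lambda$ on the rational functions on the hyperplane $\sum z_i=0$ with poles along the diagonals, such that:
\begin{enumerate}
\item $\Lambda$ kills the homogeneous functions of degree different from $s+1-2m$;
\item $\Lambda\bigl(\pa_\xi R+\frac sm R\,\pa_\xi\log C\bigr)=0$ for every $R$ and every constant vector field $\xi$ on the hyperplane;
\item $\Lambda\bigl(C^2(\sum\chi_iz_i)^{s+1}\bigr)\ne0$.
\end{enumerate}
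\end{prop}

We prove Lemma \ref{lem:spin3} and Proposition \ref{prop:period} in the Appendix.

\begin{proof}[Proof of Theorem \ref{thm:fateev}]
\emph{Resonant lines.} Take $s$ and $m$ as in the Proposition, and suppose that $k_3=m/s$. Put
\[
\beta=-v_3/k_3,\qquad\alpha_\pm=v_1\pm(v_2+v_3),\qquad V_\pm=\alpha_\pm e^{\pm\beta},
\]
so that $(\beta,\beta)=s/m$. Let $a_i\in\pi_{\gamma_i}$, where $(\gamma_i,\gamma_j)\in\frac sm\chi_i\chi_j+\ZZ$ for $i\ne j$. The product
\[
Y(a_1,z_1)\cdots Y(a_{2m},z_{2m})|0\rangle
\]
is $C^{s/m}$ times a formal sum of homogeneous rational functions with poles along the diagonals. Restrict this sum to the hyperplane and apply $\Lambda$. By (1) the result is a vector $\langle a_1,\dots,a_{2m}\rangle\in\pi_{\sum\gamma_i}$. The field $\pa/\pa z_i-\frac1{2m}\sum_j\pa/\pa z_j$ is tangent to the hyperplane. So (2) and translation covariance give
\begin{equation}\label{eq:stokes}
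\langle a_1,\dots,\pa a_i,\dots,a_{2m}\rangle=\tfrac1{2m}\,\pa\langle a_1,\dots,a_{2m}\rangle .
\end{equation}

Let $P=\langle V_+,\dots,V_+,V_-,\dots,V_-\rangle\in\pi$. The weight $d$ part of the formal sum has degree $d-2m$, so $P$ has weight $s+1$. Its coefficients are polynomial in $k_1$. Let $X\in\pi_\gamma$, with $(\gamma,\beta)\in\ZZ$. The zero mode of $X$ acts on the product of vertex operators by the Leibniz rule, up to signs. Hence \eqref{eq:stokes} implies:
\begin{equation}\label{eq:key}
\text{if $X$ commutes with $V_+$ and $V_-$, then $X$ commutes with $P$.}
\end{equation}

\emph{Nonvanishing.} We evaluate the symbol of $P$ at the point $\alpha_+=\alpha_-=0$, $\beta=1$. The value is $\Lambda(R\exp\sum\chi_iz_i)$, where $R$ is the sum of the Wick contractions that use up all the prefactors $\alpha_\pm$. The function $R$ depends only on the products
\[
(\alpha_\pm,\alpha_\pm)=1,\qquad(\alpha_\pm,\beta)=\mp1,\qquad(\alpha_+,\alpha_-)=2k_1-1 .
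\]
It can therefore be computed with these products and with $(\beta,\beta)=0$. In that case $V_+$, $V_-$ and $\alpha_--\alpha_++(2k_1-2)\beta$ have the operator products of the standard $\widehat{\mathfrak{sl}}_2$ currents of level $2k_1-2$, and $R$ is their vacuum correlator. For $k_1=3/2$ the level is $1$, and the lattice realization gives $R=C^2$. By (1) and (3), the value of the symbol is then nonzero.

Let $I_{m,s}$ be the average of $\int P$ over $\cG$. Changing the signs of $v_1$ and $v_2$ takes $V_\pm$ to $-V_\pm$ modulo total derivatives, so it fixes $\int P$. Changing the signs of $v_2$ and $v_3$ takes our point to its negative, where the symbol has the same value. So averaging does not change this value. We conclude that $I_{m,s}\ne0$ at all but finitely many points of the line $k_3=m/s$. For fixed $s$ and varying $m$, these points are Zariski dense in the plane of parameters.

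\emph{The integral of spin $3$.} Apply the construction with $s=3$ and with the indices $1$ and $3$ exchanged. By Lemma \ref{lem:dual} and \eqref{eq:key}, on a Zariski dense set there is a nonzero $\cG$-invariant functional of spin $3$ commuting with the four screenings and with $V_{\pm v_3/k_3}$. These conditions are linear equations over $\QQ[k_1^{\pm1},k_2^{\pm1},k_3^{\pm1}]$. They therefore have a nonzero solution $H$ over this ring. By Lemma \ref{lem:spin3}, for generic parameters $H$ is unique up to a scalar, and its symbol is a nonzero multiple of $F^0$.

\emph{Higher spins.} On the line $k_3=m/s$, the functional $H$ commutes with $V_\pm$. By \eqref{eq:key}, $I_{m,s}$ commutes with $H$ and with the four screenings. The same density argument now gives, for generic parameters, a nonzero $\cG$-invariant $I_s$ that commutes with $H$ and with the four screenings.

\emph{The centralizer.} Take $k_1=k_2=k$ irrational. In the orthogonal basis $v_1+v_2$, $v_1-v_2$, $v_3$, the polynomial $F^0$ is a nonzero multiple of \eqref{eq:F}, with
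\[
(e_1,e_2,e_3)=\Bigl(\frac1{2k},\frac1{2k},\frac1{k_3}\Bigr),\qquad h=\frac1{kk_3} .
\]
All $e_j/h$ are irrational, and $2\sum e_j=2(1-k)h\ne h$. By Lemma \ref{lem:quartic}, $F^0$ is nondegenerate at this point. Moreover the solutions of $[A_G,A_{F^0}]=0$ of degree $s+1\ge2$ form a space of dimension at most one for odd $s$, and zero for even $s$. Both properties persist for generic parameters. Lemma \ref{lem:rigid} now shows that the $I_s$ span the centralizer of $H$ in positive spin and commute with each other.

Finally, the $I_s$ can be chosen with coefficients polynomial in the $k_i$. Through a given point of the parameter plane, choose a line on which none of the countably many $I_s$ vanishes identically. Divide each $I_s$ by a power of the coordinate on this line so that it is regular and nonzero at the point, and specialize.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:miura}]
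Suppose first that $\rho_\bc$ exists. Its effect on symbols is read off from $\prod(1+xu_j)^{e_j}$. The polynomials $\sum e_ju_j^k$, for $k\le n$, have a Jacobian of Vandermonde type, so they are algebraically independent. Hence the map of associated graded differential algebras is injective in weights at most $n$. It remains injective modulo total derivatives, since variational derivatives transform by the invertible Jacobian. This proves the injectivity statements. In particular interpolation is available.

To construct $\rho_\bc$, it suffices by the coproduct to treat one letter $c\in\{1,2\}$. Put $\nu=\ep_c$, so that $\nu(\nu+1)=\kappa$. The field $U_1$ generates a Heisenberg algebra of level $\kappa\nu$, which we identify with $\pi(c)$ by $U_1=\nu u$. Thus $\cW(\nu)=\pi(c)\otimes\widetilde\cW$, where $\widetilde\cW$ is the commutant. By interpolation, $\widetilde\cW$ has the conformal vector
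\[
\omega=\frac1{2\kappa}\Bigl(\bigl(1-\tfrac1\nu\bigr)U_1^2-2U_2+(\nu-1)U_1'\Bigr),
\]
of central charge $(\nu-1)(1-\nu(\nu+1)/\kappa)=0$. We have $\widetilde\cW_0=\CC$, $\widetilde\cW_1=0$ and $\widetilde\cW_2=\CC\omega$. So $\widetilde\cW$ has a nonzero invariant bilinear form \cite{Li}, and its radical is a proper ideal containing $\omega$. In the quotient $L_0=0$, so the quotient is $\CC$. This gives a homomorphism $\rho_c:\cW(\nu)\to\pi(c)$.

For a formal function $\phi$, put $D_\phi=\sum_{l\ge1}\phi^{(l)}(U_1)_{(l)}/l!$. On free bosons $D_\phi$ is the infinitesimal shift of each $u_j$ by $\kappa\phi'$. Hence $D_\phi L=\kappa[L,\phi]$, by interpolation. The operator $(\pa+u)^\nu$ satisfies the same equation. An element of $\pi(c)$ of positive weight is determined by its images under the $D_\phi$. So induction on the weight gives $\rho_c(L)=(\pa+u)^\nu$.

It remains to treat the bulk screenings, and it suffices to consider words of length two. By interpolation, the first product of fields with symbols $P_3$ and $P_k$ has symbol $3k\kappa P_{k+1}$. So $U_1,U_2,U_3$ generate $\cW$, and only these need checking. Write $u,v$ for the two bosons and $e,f$ for the numbers $e_1,e_2$. Put
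\begin{equation}\label{eq:two}
r=e+f,\quad x=u-v,\quad y=\frac{eu+fv}r,\qquad\text{so that}\quad u=y+\frac frx,\quad v=y-\frac erx .
\end{equation}
The operator $(\pa+u)^e(\pa+v)^f$ is obtained from its value at $y=0$ by replacing $\pa$ with $\pa+y$. Since $y\perp x$, we may set $y=0$. By \eqref{eq:U2}, $U_2$ is then a multiple of $x^2+rx'$, which is killed by Example \ref{ex:vir}.

If the colours are equal, the operator $(\pa+u)^e(\pa-u)^e$ is formally self-adjoint. So $U_3$ is a multiple of $U_2'$.

If the colours differ, then $u=-f\alpha$ and $v=e\alpha$. The span of $W$ and $T'$, from the proof of Lemma \ref{lem:ferm}, consists of the weight $3$ polynomials in $\alpha$ that vanish on the function $\alpha(z)=-1/z$. On this function our operator is
\[
z^{-f}\pa^ez^{e+f}\pa^fz^{-e}=\pa^{e+f}.
\]
This is the star-triangle relation. For positive integers $e,f$ it is checked on powers of $z$, and each coefficient is polynomial in $e$ and $f$. So $U_3$ is killed as well.
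\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rigid}]
Put $A=A_F$. Let $D$ be the derivation commuting with $\pa$ such that $Du=Au'$. Let $\int P\ne0$ be the part of $I$ of lowest depth, say $k$. The depth $k+1$ part of $[H,I]=0$ says that $\int DP=0$. Taking the variational derivative, we find that $\gamma=K\,\delta P/\delta u\ne0$ satisfies
\[
D\gamma=A\gamma' .
\]
For $k=0$ this is the equation $[A_G,A]=0$. We must rule out $k\ge1$.

In that case the linearization $\Phi=\sum_{j\le r}\Phi_j\pa^j$ of $\gamma$ has order $r\ge1$, with $\Phi_r\ne0$. The operator $(D\Phi)+\Phi\circ\pa\circ A-A\circ\pa\circ\Phi$ has order zero. Its coefficients of $\pa^{r+1}$ and $\pa^r$ give
\[
[\Phi_r,A]=0,\qquad D\Phi_r+(r+1)\Phi_rA'-A\Phi_r'=[A,\Phi_{r-1}] .
\]
Work near a point as in the definition of nondegeneracy. Let $\lambda_i$ and $E_i$ be the eigenvalues and spectral projectors of $A$. Then $\Phi_r=\sum g_iE_i$, where the $g_i$ are polynomials in $u',u'',\dots$ with coefficients analytic in $u$. Taking the trace of the second equation against $E_i$ gives
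\begin{equation}\label{eq:transport}
(D-\lambda_i\pa)g_i+(r+1)\lambda_i'g_i=0 .
\end{equation}

Suppose that $g_i\ne0$. Let $\xi_j^{(l)}$, for $l\ge1$, be the components of $u^{(l)}$ in a frame of eigenvectors. Let $g$ be the part of $g_i$ of lowest degree in these variables. The lowest degree part of \eqref{eq:transport} is
\[
\sum_{j,l}(\lambda_j-\lambda_i)\,\xi_j^{(l+1)}\,\pa g/\pa\xi_j^{(l)}=0 .
\]
Looking at the largest $l$ that occurs with $j\ne i$, we see that $g$ involves only the variables $\xi_i^{(l)}$.

Now restrict to functions $u$ with values in a generic integral curve of the $i$th eigenvector field, with parameter $\tau$. This restriction is compatible with $D$, and $D\tau=\lambda(\tau)\tau'$ with $\lambda_\tau\ne0$. By the previous paragraph, $g_i$ restricts to a nonzero polynomial in $\tau',\tau'',\dots$. The derivation $D-\lambda\pa$ kills $\tau$ and sends $\tau'$ to $\lambda_\tau\tau'^2$. For $l\ge2$ it sends $\tau^{(l)}$ to $(l+1)\lambda_\tau\tau'\tau^{(l)}$ plus terms in lower derivatives.

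Order monomials lexicographically, with higher derivatives first. The leading term of the left side of \eqref{eq:transport} is then a positive integer multiple of $\lambda_\tau\tau'$ times the leading term of $g_i$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:quartic}]
Put $z_j=u_j^2$. The matrix $A_F$ is a nonzero multiple of $\sum e_jz_j-hB$, where $B_{ij}=\delta_{ij}z_j-2u_ie_ju_j/h$. We have
\[
\det(\xi-B)=\prod_j(\xi-z_j)\Bigl(1+\frac2h\sum_j\frac{e_jz_j}{\xi-z_j}\Bigr).
\]
This polynomial is not divisible by $\xi-z_j$. It is not divisible by $\xi$ either, since $h\ne2\sum e_j$. Away from these factors, the bracket is an affine linear function of the coordinates $z_j/(\xi-z_j)$. So the polynomial is irreducible in $\CC[\xi,z]$, and the eigenvalues are generically distinct.

Sign changes of the $u_j$ preserve $F$ and $K$. By irreducibility, it is therefore enough to check the condition on the derivative for one simple eigenvalue at one point. Let $e_j/h$ be irrational. Along the $u_j$ axis, the axis itself is an eigendirection. Its eigenvalue is simple, because $h\ne2e_j$, and it is a nonzero multiple of $(3e_j-h)u_j^2$. So $F$ is nondegenerate. The coefficient of $u_j^{s+1}$ in $G_s$ is $\pm\binom{se_j/h}{(s+1)/2}\ne0$. This proves (1).

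For (2), put $b_j=se_j/h$. By Euler's identity, the off-diagonal entries of $[A_G,B]=0$ are the Euler--Poisson--Darboux equations
\[
(z_j-z_i)\,\pa_{z_i}\pa_{z_j}G=b_j\,\pa_{z_i}G-b_i\,\pa_{z_j}G .
\]
The product in \eqref{eq:G} satisfies them, and hence so does $G_s$. Write $G=\sum g_\nu z^\nu$, where $\nu\in(\frac12\ZZ)^n$ and $g_\nu=0$ if some $\nu_i<0$. The equations become
\[
(\nu_i+1)(\nu_j-b_j)\,g_{\nu+1_i}=(\nu_j+1)(\nu_i-b_i)\,g_{\nu+1_j} .
\]
Let $b_j$ be irrational and $i\ne j$. Induction starting from $\nu_i=-\frac12$ shows that $G$ is even in $u_i$. There are two such $j$, so $G$ is even in all variables. In particular $G=0$ for even $s$. For odd $s$, the recursion determines $G$ from the coefficient of $u_j^{s+1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:H}]
\emph{Boundary vectors.} By mirror symmetry we need only treat the right end. Put $e=e_n$ and $q=q_n=e-\ep_b$. If $c_n=b$, then $q=0$ and $H$ is even in $u_n$, so the claim follows from the bulk case below.

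Otherwise both boundary screenings kill $t_n^+$, by Example \ref{ex:vir}. This handles the terms with $i<j=n$. Moreover $\kappa/e=(e-q)(2e-q)$. Using this, the diagonal term for $j=n$ is
\[
\equiv\bigl(e^2-eh/3\bigr)\bigl(u_n^4+(q^2-2\kappa/e)u_n'^2\bigr).
\]
By \eqref{eq:TT}, it is a multiple of $\no{t_n^+t_n^+}$ modulo total derivatives.

\emph{Bulk vectors.} Consider the sites $j$ and $j+1$, with the notation \eqref{eq:two}. The screenings kill $J=eu+fv$ and
\[
\tau=eu^2+fv^2+ef(u'-v')=ry^2+\tfrac{ef}r(x^2+rx') .
\]
The sum $et_j^\pm+ft_{j+1}^\pm$ is $\tau$ plus a multiple of $J'$. This handles all terms of $H$ that involve another site.

Put $p=p_j$, $q=q_{j+1}$ and $\bar m=m_j+m_{j+1}$, so that $h=p+q+r$. The remaining terms are $\equiv X_0+pX_1+qX_2-pqJ'^2$, where
\begin{align*}
X_0&=(eu^2+fv^2)^2-2\kappa(eu'^2+fv'^2)-r\bar m/3,\\
X_1&=-2efu'v^2-e^2ru'^2-\bar m/3,\\
X_2&=2efu^2v'-f^2rv'^2-\bar m/3 .
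\end{align*}
Direct expansion gives
\[
X_2-X_1\equiv2\tau J'+(e-f)J'^2,\qquad X_0-fX_1-eX_2\equiv\no{\tau\tau}+efJ'^2 .
\]
So only $X_2$ needs checking. If the colours are equal then, up to terms in $y$ alone,
\[
-3X_2\equiv(3ey^2-3e^2y')(x^2+2ex')+\tfrac e8\bigl(x^4+(4e^2-4\kappa/e)x'^2\bigr).
\]
This commutes with the screenings by Example \ref{ex:vir}, since $(x,x)=2\kappa/e$.

If the colours differ, then $\kappa=efr$, $u=y-f\alpha$ and $v=y+e\alpha$. In the notation of Lemma \ref{lem:ferm}, the functional $-3\int X_2/(efr)$ has
\begin{gather*}
c_0=-c_1=e^2-ef+f^2,\qquad\eta_1=4(e-f)y,\\
\eta_2=6y^2-6fy',\qquad\eta_3=12yy'-(2e+4f)y'' .
\end{gather*}
These satisfy the criterion of that lemma.

\emph{The universal element.} Put $T^\pm=\sum e_jt_j^\pm$ and $U=\sum e_ju_j$. Since $t_j^+-t_j^-=hu_j'$, we have
\[
H=\int\no{T^-T^+}-\frac h3M,\qquad M=\int\Bigl(\sum_jm_j-3\sum_{i<j}e_ie_j(t_i^-u_j'-t_j^-u_i')\Bigr).
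\]
By \eqref{eq:U2}, $T^-$ is the image of $U_1^2-2U_2+(\ep_a-1)U_1'$, and $T^+=T^-+hU'$. It remains to lift $M$ to $\cW/\pa\cW$.

The functional $M$ does not depend on $\ep_a$ or $\ep_b$, and the bulk computation holds for arbitrary values of these two numbers. So $M$ commutes with the bulk screenings. By Theorem \ref{thm:FF}(1), Lemma \ref{lem:miura} and a dimension count, for the word $3^N$ with $N\ge4$ it is the image of a unique functional $\bM_N$ of $\cW(N)$.

Let $\Pi_\psi:\cW(\psi)\to\cW(4)$ be the coproduct, followed by projection of the second factor onto the vacuum. For $\psi=N$ it corresponds to setting $u_j=0$ for $j>4$, so $\Pi_N\bM_N=\bM_4$. The linear map $\Pi_\psi$ commutes with $\pa$, is polynomial in $\psi$, and is unitriangular for the depth filtration. Hence $\bM=\Pi_\psi^{-1}\bM_4$ is polynomial in $\psi$ and specializes to every $\bM_N$. Its symbol is $P_4$.

For a concatenation of two words, the formula for $M$ gives
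\[
M_{\bc\bd}=M_\bc+M_\bd-3\int\bigl(T_\bc^-U_\bd'-T_\bd^-U_\bc'+2\psi_\bc U_\bc'U_\bd'\bigr).
\]
By interpolation, the coproduct of $\bM$ obeys the same formula. So $\rho_\bc(\bM)-M_\bc$ is additive under concatenation. It has zero symbol, and hence equals $\sum_j\zeta_{c_j}\int u_j'^2$ for some constants $\zeta_1,\zeta_2$ and $\zeta_3=0$. For the word $3c$ with $c\ne3$, this difference commutes with the fermionic screening. The equation $c_0+c_1=0$ of Lemma \ref{lem:ferm} then forces $\zeta_c=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:spin3}]
Let $(i,j,l)$ run over the cyclic permutations of $(1,2,3)$. An invariant functional of spin $3$ has a density
\[
F+\sum C_iv_i'v_jv_l+\sum D_iv_i'^2,\qquad F=\sum\bigl(X_iv_i^4/k_i+B_iv_j^2v_l^2\bigr).
\]
Adding the same constant to all the $C_i$ changes it by a total derivative. Put $\alpha=v_1+v_2+v_3$ and $v_i=k_i\alpha+y_i$, so that $y_i\perp\alpha$ and $\sum y_i=0$. Write $F=\sum F_d(y)\alpha^d$.

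We separate the equations of Lemma \ref{lem:ferm} by their degree in $y$. Those of degree $0$ and $1$ express $\sum D_ik_i^2$ and $\sum D_ik_iy_i$ linearly in terms of $F$ and the $C_i$. So they determine the $D_i$. Those of degree $3$ and $2$ are
\[
F_1=0,\qquad dF_2=\sum k_i\bigl((C_j-C_i)y_l\,dy_j+(C_l-C_i)y_j\,dy_l\bigr).
\]
The right side must be closed, which means that $\sum k_i(C_l-C_j)=0$. So we may take $C_i=ck_i$. Then $F_2=\frac c2\sum k_i(1-3k_i)y_jy_l$. In particular
\begin{equation}\label{eq:F2}
F_2(1,-1,0)=-\tfrac c2\,k_3(1-3k_3),\qquad\text{and cyclically.}
\end{equation}
If $F=0$, it follows that $c=0$ and that the functional vanishes.

We have $F_1(1,-1,0)=4(X_1-X_2)+2B_3(k_1-k_2)$. So the equation $F_1=0$ determines the $B_i$ from the $X_i$. The choice $X_1=X_2=X_3=1$ gives $B_i=0$ and $F_1=4\sum y_i^3\ne0$. Hence the solutions of $F_1=0$ form a space of dimension at most two.

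Substitution shows that $F^0$ and $(\sum v_i^2/k_i)^2$ are solutions. Their values of $F_2(1,-1,0)$ are $6k_3(1-3k_3)$ and $2k_3(1-k_3)/(k_1k_2k_3)$ respectively. The triples $(1-3k_i)$ and $(1-k_i)$ are linearly independent, since the first is nonzero with sum $0$ and the second has sum $2$. So these two solutions form a basis, and \eqref{eq:F2} forces $F\in\CC F^0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:period}]
We extend $|C|^g$, times an arbitrary pole, across the real diagonals. Then we take a residue at $g_0=s/m$.

\emph{Step 1: the extension.} For a nonempty $I\subset\{1,\dots,2m\}$, let $Q_I=\sum_{i\in I}\chi_i$. Let $C_I$ and $\Delta_I$ be the products of $(z_i-z_j)^{\chi_i\chi_j}$ and of $z_i-z_j$ over the pairs $i<j$ in $I$. The degree of $C_I$ is $(Q_I^2-|I|)/2$. We construct maps $E_I$, meromorphic in $g$, from the functions $\phi\,\Delta_I^{-N}|C_I|^g$ on $\RR^I$, with $\phi$ smooth and $N\ge0$, to distributions on $\RR^I$. They will have two properties.
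\begin{itemize}
\item[(a)] $E_I$ commutes with multiplication by smooth functions, with partial derivatives, with simultaneous translations, and with positive dilations.
\item[(b)] $E_I$ is the identity if $|I|=1$. Near a point whose coordinates form $r\ge2$ clusters $I_1,\dots,I_r$ of equal values, $E_I=E_{I_1}\otimes\cdots\otimes E_{I_r}$. Here the factors linking different clusters are treated as smooth functions.
\end{itemize}

We use induction on $|I|$, together with an auxiliary map. For $i\in I$ define $B_i$ on $\Delta_I^{-N}|C_I|^g$ as follows. Replace each factor $|z_i-z_j|^{g\chi_i\chi_j}$ by the principal value of $(-\ii\chi_i(z_i-z_j))^{g\chi_i\chi_j}$. For $\chi_i\operatorname{Im}z_i>0$, all factors involving $z_i$ are holomorphic in $z_i$ and smooth in the other variables. Apply $E_{I\setminus i}$ in those variables, and take the boundary value on real $z_i$.

The boundary value exists, because the growth is bounded by a power of $|\operatorname{Im}z_i|^{-1}$, locally uniformly in $g$ \cite[\S3.1]{Ho}. It is holomorphic in $g$ wherever $E_{I\setminus i}$ is. We extend $B_i$ linearly over smooth functions. Then $B_I=\sum_i\chi_iB_i$ satisfies (a).

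Put $\zeta=e^{\ii\pi g/2}$ and $[Q]=(\zeta^Q-\zeta^{-Q})/(\zeta-\zeta^{-1})$. We include in the induction the identity
\begin{equation}\label{eq:BE}
B_I=[Q_I]\,E_I ,
\end{equation}
which is clear for $|I|=1$.

For $|I|\ge2$, property (b) defines $E_I$ off the total diagonal, and the local definitions agree by induction. Consider a point with clusters $I_1,\dots,I_r$, ordered from left to right. Let $Q_k^-$ and $Q_k^+$ be the total charges to the left and to the right of $I_k$. For $i\in I_k$, the factors linking $i$ to the other clusters acquire the phase $\zeta^{Q_k^+-Q_k^-}$. By \eqref{eq:BE} for the clusters, near this point
\[
B_I=\sum_k\zeta^{Q_k^+-Q_k^-}[Q_{I_k}]\,E_I=[Q_I]\,E_I ,
\]
since the sum telescopes. If $Q_I\ne0$, we can therefore define $E_I=B_I/[Q_I]$ on all of $\RR^I$.

Suppose that $Q_I=0$. Off the total diagonal, $E_I(\Delta_I^{-N}|C_I|^g)$ is translation invariant and homogeneous, of degree congruent to $-g|I|/2$ modulo $\ZZ$. When this degree is not an integer, there is a unique homogeneous extension across the origin of $\RR^I/\RR$. The extension is meromorphic in $g$, and the process adds at most a simple pole at integer degrees \cite[\S3.2]{Ho}. This defines $E_I$. Uniqueness gives (a), and it also gives $B_I=0$. The induction is complete.

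\emph{Step 2: the form $\Lambda$.} Since $s$ is odd and prime to $m$, at $g=g_0$ we have $[Q]\ne0$ for $0<|Q|\le m$. Also $g_0|I|/2\notin\ZZ$ for every proper subset with $Q_I=0$. So $E_I$ is holomorphic at $g_0$ for all proper subsets $I$. For the full set, $E$ has at most a simple pole at $g_0$. Its residue is supported on the total diagonal and satisfies (a) with $g=g_0$.

We identify the hyperplane $\sum z_i=0$ with $\RR^{2m}/\RR$, and put
\[
\Lambda(R)=\int_{\RR^{2m}/\RR}\Res_{g=g_0}E\bigl(R\,|C|^g\bigr).
\]
The integrand is supported at the origin of a space of dimension $2m-1$. For homogeneous $R$ it is homogeneous of degree $\deg R-s$. This gives (1), and compatibility with derivatives gives (2).

\emph{Step 3: reduction of (3) to an integral on the circle.} Put $g=2\theta-2$ and $\theta_0=1+s/2m$. Up to sign $C$ is a Cauchy determinant, so $|C|^{2\theta}$ is locally integrable for $0<\theta<\frac12$. The same then holds for each $|C_I|^{2\theta}$.

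For generic $\theta$ in this range, $E_I(C_I^2|C_I|^g)$ is this integrable function. Indeed, by induction the difference is supported on the total diagonal. It is translation invariant and homogeneous of degree greater than $1-|I|$, so it vanishes.

For an integer $p\ge0$ consider
\[
Z(\theta,p)=\int_{(\RR/2\pi\ZZ)^{2m}}\prod_{i<j}\Bigl|2\sin\frac{z_i-z_j}2\Bigr|^{2\theta\chi_i\chi_j}e^{\ii p\sum\chi_iz_i}\,dz .
\]
The maps $E_I$ and a partition of unity continue $Z$ meromorphically in $\theta$. Its residue at $\theta_0$ is a nonzero constant times $\Lambda(C^2\Psi)$, where $\Psi$ is the Taylor term of degree $s+1$ of
\[
e^{\ii p\sum\chi_iz_i}\prod_{i<j}\Bigl(\frac{2\sin\frac12(z_i-z_j)}{z_i-z_j}\Bigr)^{2\theta_0\chi_i\chi_j}.
\]
So the residue is a polynomial in $p$ of degree at most $s+1$. Its coefficient of $p^{s+1}$ is a nonzero multiple of the number in (3). It remains to show that this coefficient is nonzero.

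\emph{Step 4: the residue.} We use the Jack polynomial expansion of Fendley, Lesage and Saleur \cite{FLS1,FLS2}. Put $x_i=e^{\ii z_i}$ and $y_i=e^{\ii z_{m+i}}$. The factors linking opposite charges are the two Cauchy kernels $\prod(1-x_i/y_j)^{-\theta}$ and $\prod(1-y_j/x_i)^{-\theta}$. Expand both in Jack polynomials, and use orthogonality and the norm formula \cite[VI.10]{Mac}. Convergence is justified by inserting a radius less than $1$ in both kernels and letting it tend to $1$. The result is
\[
Z=\frac{(2\pi)^{2m}(m!)^2}{\Gamma(\theta)^{2m}}\sum_{\mu_1\ge\dots\ge\mu_m\ge0}\ \prod_{i=1}^mw\bigl(\mu_i+\theta(m-i)\bigr),
\]
where
\[
w(t)=\frac{\Gamma(t+\theta)\,\Gamma(t+p+\theta)}{\Gamma(t+1)\,\Gamma(t+p+1)} .
\]
The sum equals $Y_m(0)$, where $Y_0=1$ and
\[
Y_j(t)=\sum_{l\ge0}w(t+l)\,Y_{j-1}(t+l+\theta).
\]

As $t\to\infty$, the function $w(t)$ has an expansion in the powers $t^{2\theta-2-k}$. The $k$th coefficient is a polynomial in $p$ of degree at most $k$. If $t$ and $p$ both have degree one, the top degree part of this expansion is $(t(t+p))^{\theta-1}$.

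We argue by induction on $j$. Subtracting finitely many terms of the expansion of the summand writes $Y_j$ as a combination of Hurwitz zeta functions plus a convergent sum. So $Y_j$ continues meromorphically to $\operatorname{Re}\theta>0$, and has an asymptotic expansion in the powers $t^{j(2\theta-1)-k}$, with $k\ge0$. For $0<j<m$ these exponents are not integers at $\theta_0$, so $Y_j$ and its expansion are holomorphic there. For $j=m$ exactly one Hurwitz zeta function has a pole at $\theta_0$. Therefore the residue of $Y_m(t)$ is independent of $t$, and equals the residue of its asymptotic expansion.

We now work with these expansions as formal series. Put $Y=\sum_{j\le m}\xi^jY_j$, modulo $\xi^{m+1}$, and $\Theta=-\pa_t\log Y=\sum\xi^j\Theta_j$. The recursion $Y(t)-Y(t+1)=\xi w(t)Y(t+\theta)$ becomes
\[
1-\exp\Bigl(-\int_t^{t+1}\Theta\Bigr)=\xi\,w(t)\exp\Bigl(-\int_t^{t+\theta}\Theta\Bigr).
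\]
This determines $\Theta_j$ recursively, as a series in the powers $t^{j(2\theta-2)-k}$. The $k$th coefficient is holomorphic in $\theta$, and polynomial in $p$ of degree at most $k$. The top degree part satisfies
\[
e^{\theta\Theta}(1-e^{-\Theta})=\xi\,(t(t+p))^{\theta-1}.
\]
By Lagrange inversion, the top degree part of $\Theta_m$ is
\[
\frac{(-1)^{m-1}}m\binom{m\theta-1}{m-1}\bigl(t(t+p)\bigr)^{m(\theta-1)} .
\]

The coefficient of $\xi^m$ in $\log Y$ differs from $Y_m$ by a polynomial in $Y_1,\dots,Y_{m-1}$. So the two have the same residue at $\theta_0$. Integrating $\Theta_m$ term by term, this residue is $-1/2m$ times the coefficient of $t^{-1}$ in $\Theta_m$ at $\theta=\theta_0$. Since $m(\theta_0-1)=s/2$, its coefficient of $p^{s+1}$ is
\[
\frac{(-1)^m}{2m^2}\binom{m+s/2-1}{m-1}\binom{s/2}{s+1}.
\]
This is nonzero because $s$ is odd, which proves (3).
\end{proof}

\begin{thebibliography}{99}

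\bibitem{AFHL} M.~Alfimov, B.~Feigin, B.~Hoare, and A.~Litvinov. Dual description of $\eta$-deformed OSP sigma models. \emph{J. High Energy Phys.}, (12):040, 2020.

\bibitem{BLZ} V.~Bazhanov, S.~Lukyanov, and A.~Zamolodchikov. Integrable structure of conformal field theory II. Q-operator and DDV equation. \emph{Comm. Math. Phys.}, 190:247--278, 1997.

\bibitem{BFM} M.~Bershtein, B.~Feigin, and G.~Merzon. Plane partitions with a ``pit'': generating functions and representation theory. \emph{Selecta Math.}, 24:21--62, 2018.

\bibitem{DLZ} B.~Dubrovin, S.-Q.~Liu, and Y.~Zhang. On Hamiltonian perturbations of hyperbolic systems of conservation laws I. \emph{Comm. Pure Appl. Math.}, 59:559--615, 2006.

\bibitem{Fa} V.~Fateev. The sigma model (dual) representation for a two-parameter family of integrable quantum field theories. \emph{Nuclear Phys. B}, 473:509--538, 1996.

\bibitem{FL} V.~Fateev and A.~Litvinov. Integrability, duality and sigma models. \emph{J. High Energy Phys.}, (11):204, 2018.

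\bibitem{FOZ} V.~Fateev, E.~Onofri, and Al.~Zamolodchikov. Integrable deformations of the $O(3)$ sigma model. The sausage model. \emph{Nuclear Phys. B}, 406:521--565, 1993.

\bibitem{FF} B.~Feigin and E.~Frenkel. Integrals of motion and quantum groups. In \emph{Integrable systems and quantum groups}, Lecture Notes in Math. 1620, pages 349--418. Springer, 1996.

\bibitem{FJMV} B.~Feigin, M.~Jimbo, E.~Mukhin, and I.~Vilkoviskiy. Deformations of $\mathcal W$ algebras via quantum toroidal algebras. arXiv:2003.04234.

\bibitem{FS} B.~Feigin and A.~Semikhatov. The $\widehat{sl}(2)\oplus\widehat{sl}(2)/\widehat{sl}(2)$ coset theory as a Hamiltonian reduction of $\widehat D(2|1;\alpha)$. \emph{Nuclear Phys. B}, 610:489--530, 2001.

\bibitem{FLS1} P.~Fendley, F.~Lesage, and H.~Saleur. Solving 1d plasmas and 2d boundary problems using Jack polynomials and functional relations. \emph{J. Stat. Phys.}, 79:799--819, 1995.

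\bibitem{FLS2} P.~Fendley, F.~Lesage, and H.~Saleur. A unified framework for the Kondo problem and for an impurity in a Luttinger liquid. \emph{J. Stat. Phys.}, 85:211--249, 1996.

\bibitem{GRZ} D.~Gaiotto, M.~Rap\v c\'ak, and Y.~Zhou. Deformed double current algebras, matrix extended $\mathcal W_\infty$ algebras, coproducts, and intertwiners from the M2-M5 intersection. arXiv:2309.16929.

\bibitem{Ho} L.~H\"ormander. \emph{The analysis of linear partial differential operators I}. Springer, second edition, 1990.

\bibitem{JK} M.~Jimbo and T.~Kojima. Integrals of motion for the deformed $W$-algebra $W_{q,t}(D_l)$. arXiv:2611.10580.

\bibitem{Kac} V.~Kac. \emph{Vertex algebras for beginners}. American Mathematical Society, second edition, 1998.

\bibitem{Li} H.~Li. Symmetric invariant bilinear forms on vertex operator algebras. \emph{J. Pure Appl. Algebra}, 96:279--297, 1994.

\bibitem{LS0} A.~Litvinov and L.~Spodyneiko. On W algebras commuting with a set of screenings. \emph{J. High Energy Phys.}, (11):138, 2016.

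\bibitem{LS} A.~Litvinov and L.~Spodyneiko. On dual description of the deformed $O(N)$ sigma model. \emph{J. High Energy Phys.}, (11):139, 2018.

\bibitem{LV} A.~Litvinov and I.~Vilkoviskiy. Integrable structure of BCD conformal field theory and boundary Bethe ansatz for affine Yangian. \emph{J. High Energy Phys.}, (8):141, 2021.

\bibitem{LVZ} S.~Lukyanov, E.~Vitchev, and A.~Zamolodchikov. Integrable model of boundary interaction: the paperclip. \emph{Nuclear Phys. B}, 683:423--454, 2004.

\bibitem{LZ} S.~Lukyanov and A.~Zamolodchikov. Integrable boundary interaction in 3D target space: the ``pillow-brane'' model. \emph{Nuclear Phys. B}, 873:585--613, 2013.

\bibitem{Mac} I.~Macdonald. \emph{Symmetric functions and Hall polynomials}. Oxford University Press, second edition, 1995.

\bibitem{Pr} T.~Proch\'azka. Exploring $\mathcal W_\infty$ in the quadratic basis. \emph{J. High Energy Phys.}, (9):116, 2015.

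\bibitem{PR} T.~Proch\'azka and M.~Rap\v c\'ak. $\mathcal W$-algebra modules, free fields, and Gukov--Witten defects. \emph{J. High Energy Phys.}, (5):159, 2019.

\bibitem{PW} T.~Proch\'azka and A.~Watanabe. On Bethe equations of 2d conformal field theory. arXiv:2301.05147.

\bibitem{Vi} E.~Vitchev. Commuting integrals of motion for free bosonic CFTs revisited: certified densities, spectral rigidity, and an exact identification at the $c=1$ branch point. arXiv:2611.23237.

\end{thebibliography}
\end{document}
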